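# The length of knotted and twisted paper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the least aspect ratio of a paper band with $n$ half-twists tends to $2\sqrt3$ for even $n$ and to $2+\sqrt3$ for odd $n$. This solves a problem of Hennessey and disproves the conjectured value $3\sqrt3$. We also show that the ribbonlength of a nontrivial knot lies between $2/5$ and $2\sqrt3$ times its bridge number. The upper bound holds for links too, and for links the constant $2\sqrt3$ is optimal. All results hold both for smooth paper bands and for flat folded ribbons.

## 1. Introduction

How long must a paper strip of width 1 be to close up with a given twisting or knotting?

### Previous results

Let $\lambda_n$ be the infimal length of a smooth paper band with $n$ half-twists. Schwartz [S] proved $\lambda_1=\sqrt3$, Montgomery and Schwartz [MS] proved $\lambda_2=2$, and Brown and Schwartz [BS] proved $\lambda_3\le3$. Hennessey [H] discovered that $\lambda_n$ is bounded and asked for $\limsup\lambda_n$. The best uniform bound for odd $n$ was $3\sqrt3$, observed by Neinhaus and proved by Denne and Patterson [DP]. As recorded in [DP], Schwartz and Neinhaus conjectured that this value is optimal for many-twist Möbius bands.

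For a link type $L$, let $\operatorname{Rib}(L)$ be Kauffman's folded ribbonlength [K], and let $\operatorname{Pap}(L)$ be the analogous infimum over smooth paper bands. The best general bound was Yoo's $\operatorname{Rib}(L)\le2\operatorname{Cr}(L)$ for nontrivial non-split links [Y], where $\operatorname{Cr}$ is the crossing number. Uniform bounds were known for special families: $13.86$ for $(2,q)$-torus knots and $17.59$ for twist knots [DP], and bounds for pretzel links with a fixed number of strands [D]. To my knowledge, it was not known whether ribbonlength is unbounded on knots.

### New results

**Theorem 1.** We have $\lambda_n\le2\sqrt3$ for every even $n$ and $\lambda_n\le2+\sqrt3$ for every odd $n$. Moreover,
$$\lim_{k\to\infty}\lambda_{2k}=2\sqrt3,\qquad \lim_{k\to\infty}\lambda_{2k+1}=2+\sqrt3 .$$
The same holds for folded ribbons, and it holds whether or not the centerline is required to be unknotted.

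Write $b(L)$ for the bridge number of $L$ and $u(L)$ for its number of unknotted components.

**Theorem 2.** For every link $L$,
$$\tfrac25\bigl(b(L)-u(L)\bigr)\ \le\ \operatorname{Rib}(L),\ \operatorname{Pap}(L)\ \le\ 2\sqrt3\,b(L).$$
In particular, a family of knots has bounded ribbonlength if and only if it has bounded bridge number.

**Theorem 3.** For each $b\ge2$, the torus links $T(b,bk)$, which have bridge number $b$, satisfy
$$\lim_{k\to\infty}\operatorname{Rib}(T(b,bk))=\lim_{k\to\infty}\operatorname{Pap}(T(b,bk))=2\sqrt3\,b .$$

By Theorem 2, every two-bridge knot has ribbonlength at most $4\sqrt3<6.93$. This disproves the conjecture of [CDPP] that the figure-eight knot has ribbonlength $8$.

Section 3 proves the upper bounds. It develops Hennessey's idea of an escape accordion, using two fans in place of parallel pleats. Section 4 shows that large linking forces a band to have diameter almost 2, which gives the sharp lower bounds in Theorems 1 and 3. Section 5 proves the lower bound in Theorem 2.

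## 2. Conventions

A *band* of length $\lambda$ is the quotient of $\mathbb R\times[0,1]$ by a translation or glide reflection of length $\lambda$. Let $M$ be a finite disjoint union of bands. Its length is the sum of their lengths.

A *smooth paper link* is a smooth isometric embedding $F:M\to\mathbb R^3$.

A *folded ribbon link* is a continuous map $F$ from $M$ to the $xz$-plane that folds along finitely many disjoint *creases* crossing the bands. It is isometric on each trapezoidal *panel* between creases. It comes with a consistent layering, which we record as a piecewise linear function $y:M\to\mathbb R$ such that $F+y\,e_y$ is an embedding. Topological notions refer to this embedding, and metric notions refer to $F$.

The *link type* is that of the centerlines. The *twist number* of a band is the linking number of its centerline with its whole boundary, oriented in parallel. It is even for annuli and odd for Möbius bands. Its absolute value is the number of half-twists.

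We use the classical structure of developable bands ([HW], [S], [MS, Appendix]). Each band is swept out by a continuous family of segments, called *rulings*, which run from boundary to boundary, have disjoint interiors, and are mapped by $F$ to straight segments. In the smooth case $dF$ is constant along each ruling. For a folded ribbon, take the creases and interpolate linearly in each panel.

Every ruling has length at least 1. In the universal cover, the ruling through $(s,\frac12)$ joins $(s-k(s),0)$ to $(s+k(s),1)$, and disjointness makes $k$ 1-Lipschitz. Hence the endpoints and the unit direction of the image ruling are Lipschitz in $s$, with absolute constants.

## 3. The construction

**Proposition 4.** Let $\varepsilon>0$. The following exist both as folded ribbons and as smooth paper links.

(a) Any link $L$, with any prescribed even twist numbers, with length less than $2\sqrt3\,b(L)+\varepsilon$.

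(b) Any knot $K$, with any prescribed odd twist number, with length less than $(2b(K)-1)\sqrt3+2+\varepsilon$.

This gives all the upper bounds in Theorems 1–3. For Theorem 1, take the unknot, which has $b=1$.

We will draw a tiny bridge diagram and stand the paper on edge along it, with the overpasses entirely above the underpasses. The only substantial cost comes from the $2b$ changes of height. Throughout this section, "vertical" means parallel to the $z$-axis.

### 3.1. Smoothing

Suppose $F$ folds $M$ into the $xz$-plane and each panel $P$ has a *level* $y_P$, with different levels for adjacent panels. Assign to $P$ the *piece* $F(P)\times\{y_P\}$. Assign to the crease $c$ between $P$ and $P'$ the piece $F(c)\times[y_P,y_{P'}]$. Call the levels *admissible* if the pieces are pairwise disjoint, except that the piece of a crease meets those of its two panels.

**Lemma 5.** Admissible levels yield a folded ribbon link and an isotopic smooth paper link, both with domain $M$.

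*Proof.* We use the pseudofolds of [HW]. Take a smooth unit-speed plane curve whose tangent angle decreases symmetrically from $\pi$ to $0$ on a compact interval and is otherwise constant. Scaling and translating it gives, for each $h>0$, an embedded unit-speed curve $\gamma_h$ with
$$\gamma_h(\nu)=(|\nu|,0)\quad(\nu\le-Ch),\qquad \gamma_h(\nu)=(|\nu|,h)\quad(\nu\ge Ch).$$
Here $C$ is a constant, and the second coordinate increases strictly on $[-Ch,Ch]$.

Place each panel $P$ in the plane $y=\kappa y_P$, with $\kappa>0$ small. Near a crease, $F$ has the form $(\tau,\nu)\mapsto(\tau,|\nu|)$ in orthonormal coordinates. Replace it by $(\tau,\gamma_h(\nu))$, where $h=\kappa|y_P-y_{P'}|$, so as to join the two planes. The resulting map is smooth and isometric.

This map is injective on each rounded fold together with the flat parts of its two panels. Any other two pieces are disjoint products of compact sets, so they have disjoint $y$-ranges or disjoint $xz$-projections. They therefore stay disjoint for small $\kappa$.

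For the folded ribbon, keep $F$ and interpolate $y$ linearly on $|\nu|\le Ch$. The same argument applies throughout the linear homotopy between the two maps. ∎

### 3.2. The elevator

**Lemma 6.** For every $\delta>0$ there are $D\in(1,1+\delta)$ and a folding of the infinite strip along disjoint creases $c_0,\dots,c_{2N}$ with the following properties.

1. The creases $c_0$ and $c_{2N}$ are perpendicular to the strip and less than $\sqrt3+\delta$ apart.
2. Their images are $\{0\}\times[0,1]$ and $\{\xi\}\times[D,D+1]$ for some $\xi$, with the same edge of the strip on top. Both ends of the strip extend to the left.
3. The part between them is mapped into $|x|<\delta$.
4. Every crease makes an angle of at least $25^\circ$ with the centerline, and its image makes an angle less than $\delta$ with the vertical.

*Proof.* Take $\theta$ slightly greater than $\pi/3$ and a large even integer $N$. Put $\alpha=\theta/N$ and $\theta_j=\alpha\min(j,2N-j)$. For $\mu\ge0$, let $c_j$ join $(a_j,0)$ to $(a_j+\tan\theta_j,1)$, where
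$$a_j=j\mu\quad(j\le N),\qquad a_j=j\mu+\tan\theta-\tan\theta_j\quad(j\ge N).$$
The creases are disjoint when $\mu>0$. The first and last are $\tan\theta+2N\mu$ apart. Fold along all of them, keeping the part to the left of $c_0$ fixed.

Orient the creases upward. In the strip, their direction changes by $\alpha$ at each of the first $N$ steps and by $-\alpha$ at each of the last $N$. Folding reverses every second change. Since $N$ is even, $F(c_j)$ points vertically upward for even $j$ and is tilted by $\alpha$ for odd $j$. The number of folds is odd, so the final end of the strip extends to the left.

Now set $\mu=0$. The creases $c_0,\dots,c_N$ share their lower endpoint, so $F(c_N)=\{0\}\times[0,\sec\theta]$. The creases $c_N,\dots,c_{2N}$ share their upper endpoint, so
$$F(c_{2N})=\{0\}\times[\sec\theta-1,\sec\theta].$$
All creases, and hence all panels between them, lie in $|x|\le\alpha\sec\theta$.

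We have $\tan(\pi/3)=\sqrt3$ and $\sec(\pi/3)=2$, and all positions depend continuously on $\mu$. It suffices to choose first $\theta$, then $N$, and then a small $\mu>0$. ∎

### 3.3. Proof of Proposition 4

(a) A link of bridge number $b$ has a diagram divided by $2b$ *transition points* into $b$ pairwise disjoint simple overpasses and $b$ pairwise disjoint simple underpasses. Every component contains transition points.

At a transition point we may insert a small curl of either sign, placing the transition point on the loop of the curl. This changes the writhe of that component by $\pm1$ and does not change the number of overpasses. So we may assume that each component has writhe equal to half its prescribed twist number.

Draw the diagram in the $xy$-plane with segments alternately parallel to the two axes. By inserting small hooks and zigzags, arrange two things:

- Every $y$-segment is a U-turn, meaning that its two neighbors lie on the same side of it.
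- Each transition point lies on its own $y$-segment, which has no crossings. Call these the *transition segments*.

Shrink the diagram until its length is less than $\varepsilon/2$. Then take $\delta$ very small compared with $\varepsilon$ and with all features of the diagram, and take $D$ from Lemma 6.

Over each $x$-segment put a rectangular panel, whose level is the $y$-coordinate of the segment. Its $z$-range is $[0,1]$ on an underpass and $[D,D+1]$ on an overpass. At an ordinary $y$-segment, join the two panels by a vertical crease. At a transition segment, join them by a translate of the elevator of Lemma 6, reflected in $x$ if necessary. This requires changing the length of one panel by $|\xi|<\delta$. Give the panels of the elevator strictly monotone levels between those of the two panels being joined.

These levels are admissible. Pieces over a crossing are disjoint because $D>1$. Each elevator lies over the $\delta$-neighborhood of its transition segment, so it avoids the rest of the construction apart from its two neighboring panels. Among the elevator and those two panels, the levels are monotone and the two creases of each panel are disjoint. So Lemma 5 applies. The length is less than $\varepsilon/2+2b(\sqrt3+2\delta)$.

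It remains to identify the smooth link. Along an elevator, $y$ is monotone on the centerline, and $x$ is strictly monotone wherever $y$ is constant. Hence the vertical projection of the centerline is our diagram, up to planar isotopy, and the crossings are correct.

By property 4, the tangent of the centerline stays more than $20^\circ$ from the vertical. The upward crease directions, interpolated across the panels, form a continuous field tangent to the band and within $\delta$ of the vertical. Thus each band is an annulus with the vertical framing. Its twist number is twice its writhe, as required.

(b) View the diagram on the sphere and put infinity in a region next to a transition point. We can then arrange that one transition segment, at $x=x_0$, is the rightmost part of the diagram. Use the following in place of the elevator there.

Continue the lower panel to the right and fold it upward along the segment from $(x_0,0)$ to $(x_0+1,1)$. Then fold it to the left along the segment from $(x_0+1,D)$ to $(x_0,D+1)$. It now runs into the upper panel. Give the new panel an intermediate level. The levels remain admissible, since nothing else lies in $x\ge x_0$.

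This connection has length $1+D<2+\delta$ and does not change the knot type. It exchanges the top and bottom edges, so the band is a Möbius band. Elsewhere the framing is still vertical. The twist number is therefore twice the writhe plus a fixed odd contribution from this connection. Curls at another transition point produce every odd value. ∎

## 4. Large linking forces diameter two

**Proposition 7.** For all $\Lambda>0$ and $0<\eta<1/12$ there is a number $N(\Lambda,\eta)$ with the following property. Suppose a smooth paper link or folded ribbon link has length at most $\Lambda$, and the image $X$ of one of its bands has diameter at most $2-12\eta$. Let $C$ be any boundary curve of any of its bands. Then the linking number of $C$ with the centerline of $X$ has absolute value at most $N(\Lambda,\eta)$.

We estimate a modified Gauss integral. In the proof, "bounded", "bounded below", "Lipschitz" and $O(1)$ refer to positive constants depending only on $\Lambda$ and $\eta$. We need one fact about plane curves.

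**Lemma 8.** Suppose a simple arc of length $\ell$ in $\mathbb C\setminus\{0\}$ has both ends at distance at least $r$ from $0$. Then its argument changes by at most $(2+4\pi)\ell/r$ in absolute value.

*Proof.* At most $\ell/r$ of its excursions into the open disc of radius $r$ reach the disc of radius $r/2$. Each of these closes up to a Jordan curve along the circle of radius $r$, so it contributes at most $4\pi$. The rest of the arc contributes at most $2\ell/r$. ∎

*Proof of Proposition 7.* Steps 1–5 treat the smooth case, and Step 6 treats folded ribbons. Translate so that $0\in X$. We may assume that $C$ meets the ball of radius 2 about $0$, since otherwise the linking number is zero. So $C$ lies in a bounded region.

**Step 1: a good core curve.** For a unit vector $u$ define
$$m(u)=\tfrac12\Bigl(\max_{x\in X}u\cdot x+\min_{x\in X}u\cdot x\Bigr),\qquad \Phi(x,u)=u\cdot x-m(u).$$
The function $m$ is odd and 2-Lipschitz, and $\min_\pm|u\pm u'|\le\sqrt2\,|u\times u'|$. Hence, if $x$ or $x'$ lies in $X$,
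$$\bigl|\,|\Phi(x,u)|-|\Phi(x',u')|\,\bigr|\le|x-x'|+6\,|u\times u'|.\tag{1}$$

Let $u(s)$ be the direction of the ruling $s$ of $X$. Its sign will not matter. Let $p(s)$ be the point on the line of this ruling with $\Phi(p(s),u(s))=0$.

The point $p(s)$ is the midpoint of the orthogonal projection of $X$ to that line. This projection has length at most $2-12\eta$ and contains the ruling, which has length at least 1. So $p(s)$ lies on the ruling, at distance at least $6\eta$ from both ends. This is where the diameter hypothesis is essential.

The closed curve $p$ is Lipschitz and is homotopic to the centerline in the interior of $X$. The segments $I(s)=p(s)+[-\eta,\eta]\,u(s)$ are pairwise disjoint.

**Step 2: a good copy of $C$.** Parametrize $C$ by its ruling parameter $t$, and let $v(t)$ be the inward unit direction of the ruling at $C(t)$. Each segment $J(t)=C(t)+[0,4\eta]\,v(t)$ is disjoint from every $I(s)$.

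Cut the parameter circle into boundedly many arcs, on each of which $\Phi(C(t),v(t))$ varies by at most $\eta/2$. Note that $\Phi(C+rv,v)=\Phi(C,v)+r$. So on each arc, one of the two curves $q=C+\eta v$ and $q=C+3\eta v$ satisfies $|\Phi(q,v)|\ge\eta/2$ throughout. Choose that curve. Where the choice changes, join the two curves by a straight *slide* along $J(t)$.

We obtain a Lipschitz loop $(q(\tau),v(\tau))$ on a parameter circle of bounded length. The curve $q$ is homotopic to $C$ in the complement of $p$. It satisfies $|\Phi(q,v)|\ge\eta/2$, except during boundedly many slides on which $\Phi(q,v)$ changes sign. Call these slides *exceptional*.

**Step 3: the modified Gauss map.** On the $(s,\tau)$-torus put
$$g=q-p,\qquad w=u\times v,\qquad \chi=\max(0,\ \eta|w|-|g|).$$
Suppose $\chi>0$. Then $g\cdot w\ne0$. Otherwise $g=r_1u-r_2v$ with $|r_1|,|r_2|\le|g|/|w|<\eta$, and $p+r_1u=q+r_2v$ would lie in both $I$ and $J$.

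Where $\chi>0$, let $\sigma=\pm w/|w|$, with the sign chosen so that $g\cdot\sigma>0$. Define
$$G=g+\chi\sigma,$$
with $G=g$ where $\chi=0$. The derivative of $\sigma$ is $O(1/|w|)$ and $\chi\le\eta|w|$, so $G$ is Lipschitz. The linear homotopy from $g$ to $G$ avoids zero. Hence the linking number is
$$\pm\frac1{4\pi}\int\widehat G^*\omega,$$
where $\widehat G=G/|G|$ and $\omega$ is the area form of the unit sphere.

We have $|G|\ge\max(|g|,\chi)$ and $|g|+\chi\ge\eta|w|$. So the integrand is bounded wherever $|g|+|w|$ is bounded below. By (1),
$$|\Phi(q,v)|\le|g|+6|w|.\tag{2}$$
Thus only the exceptional slides remain to be estimated.

Fix an exceptional slide, and let $o$ be its point with $\Phi(o,v)=0$. Use new orthonormal coordinates $(\zeta,z)\in\mathbb C\times\mathbb R$ centered at $o$, with $v$ as the $z$-direction. The slide is a part $[z_-,z_+]$ of the axis, with $z_-\le-\eta/2$ and $z_+\ge\eta/2$. The segment $J$ contains the part $|z|\le\eta$ of the axis.

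Put $d(s)=|p(s)-o|+|w(s)|$ and $\delta=\eta/10$. Since $|q-o|=|\Phi(q,v)|$, inequality (2) gives $d\le2|g|+7|w|$ throughout the slide. So the integrand is bounded where $d\ge\delta/2$.

As $d$ is Lipschitz, only boundedly many components of $\{d<\delta\}$ meet $\{d\le\delta/2\}$. Let $S$ be the closure of one of them. It suffices to bound the integral over $Q=S\times[z_-,z_+]$.

**Step 4: along $S$, the curve $p$ winds boundedly about the axis.** For $s\in S$, the segment $I(s)$ crosses the slab $|z|\le\eta/2$, and $p(s)$ lies in this slab. Within the slab, $I(s)$ is the graph $\zeta=a(s,z)$ of an affine function of $z$. This function has no zero, since $I(s)$ misses $J$. For fixed $z$, the plane curve $s\mapsto a(s,z)$ is Lipschitz. It is also simple, since the $I(s)$ are disjoint.

If $S$ is the whole circle, this curve is a Jordan curve, and $\zeta(p)$ has winding number $0$ or $\pm1$.

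Otherwise $d=\delta$ at both ends of $S$. Write $\|a_s\|=\max_{|z|\le\eta/2}|a(s,z)|$. The slope of the graph gives $|w|\le2\|a_s\|/\eta$. For the point $x=(a(s,0),0)$ of $I(s)$, comparison with $(o,v)$ in (1) gives
$$|x-p(s)|=|\Phi(x,u)|\le\|a_s\|+6|w|.$$
Therefore $d(s)\le(2+14/\eta)\|a_s\|$, and $\|a_s\|$ is bounded below at both ends of $S$.

Since $a(s,\cdot)$ is affine, at most one of its values at $z=-\eta/2,\,0,\,\eta/2$ has modulus less than $\|a_s\|/3$. So at one of these three heights, $|a(s,z)|$ is bounded below at both ends of $S$. Lemma 8 bounds the change of $\arg a(s,z)$ along $S$ at that height. Moving along either end segment $I(s)$ changes the argument by less than $\pi$. Hence $\arg\zeta(p)$ changes by $O(1)$ along $S$.

**Step 5: the integral over $Q$.** The vector $\sigma$ is perpendicular to the axis. So the $z$-component of $G$ is that of $g$, and $\zeta(G)=-\zeta(p)+\chi\sigma$. By the choice of the sign of $\sigma$, the segment from $-\zeta(p)$ to $\zeta(G)$ misses $0$. Thus $\widehat G$ avoids the poles on $Q$, and its longitude $\varphi$ differs from $\arg(-\zeta(p))$ by less than $\pi$.

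Let $Z$ be the $z$-component of $\widehat G$. By Stokes' theorem,
$$\int_Q\widehat G^*\omega=\pm\int_{\partial Q}Z\,d\varphi .$$

On $S\times\{z_+\}$, the $z$-component of $G$ is at least $\eta/2-\delta$. So there $\widehat G$ is a Lipschitz curve in the upper hemisphere, where the form $(1-Z)\,d\varphi$ is bounded. By Step 4,
$$\int Z\,d\varphi=\int d\varphi+O(1)=O(1)$$
on this side. The side $S\times\{z_-\}$ is treated in the same way, using $(1+Z)\,d\varphi$.

On each remaining side, if there are any, $s$ is fixed. There $\sigma$ is constant and $\chi$ is unimodal, because $|g|$ is convex along the slide. So $\zeta(G)$ moves at most once out and back along a segment, and $\varphi$ has total variation at most $2\pi$. This completes the smooth case.

**Step 6: folded ribbons.** Use the embedding $F+\kappa y\,e_y$ with $\kappa\to0$, and mark lifted objects with a tilde. The linking number does not depend on $\kappa$. Define $\Phi,p,q,u,v,g,w,\chi,d$ from the planar map $F$, exactly as above.

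Where $\chi>0$, the computation in Step 3 shows that $I$ and $J$ cross transversally. Let $\sigma=\pm e_y$ point from $\tilde I$ to $\tilde J$ at this crossing. It is locally constant. Put $G=\tilde q-\tilde p+\chi\sigma$.

If $g=0$ and $\chi>0$, the crossing is at $p=q$, so $\tilde q-\tilde p$ is a positive multiple of $\sigma$. Hence the linear homotopy from $\tilde q-\tilde p$ to $G$ avoids zero. Also $G$ is Lipschitz and $|G|\ge\max(|g|,\chi)-o(1)$ as $\kappa\to0$. So Step 3 again reduces the problem to the sets $Q$.

For a given $Q$, subtract from $y$ the function of $z$ that gives the layer height of $J$. This shear is an ambient isotopy that makes $\tilde J$ straight and preserves $\sigma$. It deforms $G$ through nonvanishing maps and moves $\widehat G|_{\partial Q}$ by $o(1)$. So it changes the integral over $Q$ by $o(1)$.

Now use $\zeta=x+i\kappa y$, where $x$ is the planar coordinate perpendicular to $J$. In the slab, the arcs $\tilde I(s)$ are disjoint graphs of nonvanishing functions $a(s,\cdot)$ with affine real part. The lower bounds of Step 4 apply to $\operatorname{Re}a$. The argument of $a$ changes by at most $2\pi$ along each graph, since $\operatorname{Re}a$ either vanishes identically or has at most one zero. So Step 4 holds for $\tilde p$.

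Finally, the segment from $-\zeta(\tilde p)$ to $\zeta(G)$ misses $0$. This is clear if $\chi=0$ or $\operatorname{Re}\zeta(\tilde p)\ne0$. Otherwise $p$ is the crossing point, and $-\zeta(\tilde p)$ is a positive multiple of $\sigma$. Step 5 now applies unchanged. ∎

### Proof of Theorems 1 and 3

Suppose the image of a band of length $\lambda$ has diameter $\Delta$. The image is a union of rulings, so $\Delta\ge1$ and $\Delta$ is attained by two boundary points. Their intrinsic distance is at least $\Delta$.

An annulus has intrinsic diameter $\sqrt{1+\lambda^2/4}$. Hence
$$\lambda\ge2\sqrt{\Delta^2-1}.\tag{3}$$

On a Möbius band, let the two points be at distance $t\le\lambda$ along the boundary circle. They are also joined across the band by a segment of length $\sqrt{1+(\lambda-t)^2}$. Both lengths are at least $\Delta$, so
$$\lambda\ge\Delta+\sqrt{\Delta^2-1}.\tag{4}$$
In particular, (3) holds for Möbius bands too.

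Consider a sequence of bands of bounded length whose numbers of half-twists tend to infinity. Apply Proposition 7 to a boundary curve of the band itself. It gives $\liminf\Delta\ge2$. Then (3) and (4) give the lower limits $2\sqrt3$ and $2+\sqrt3$. Together with Proposition 4, this proves Theorem 1.

The link $T(b,bk)$ is a closed $b$-braid with $b$ components, so its bridge number is $b$. In any paper realization, each centerline has linking number $\pm k$ or $\pm2k$ with a boundary curve of another band. Let $k\to\infty$ with the total length bounded. By Proposition 7 and (3), each of the $b$ bands has length at least $2\sqrt3-o(1)$. Together with Proposition 4, this proves Theorem 3. ∎

## 5. Length bounds the bridge number

Take a smooth or folded realization of $L$, and let $\lambda$ be any number greater than its length. We prove that $b(L)-u(L)<\frac52\lambda$, which completes the proof of Theorem 2.

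As in Milnor's work on total curvature [M], we average over height functions. The centerline can have arbitrarily large total curvature, so for each height function we use a different core curve, pulled taut inside the band.

**Step 1: a polyhedral model.** Trim a thin collar from the boundary, so that the rulings are disjoint. Cut along closely spaced rulings, including all creases. Cut the resulting trapezoids along diagonals to form a zigzag of triangles. On a Möbius band, cut one trapezoid into three triangles so that the zigzag closes up.

Each band now has cyclically ordered vertices $V_j$, triangles $[V_{j-1},V_j,V_{j+1}]$, *rungs* $[V_j,V_{j+1}]$, and boundary edges $[V_{j-1},V_{j+1}]$.

Replace $F$ by its affine interpolant on the triangles. In the folded case this changes nothing. In the smooth case, $dF$ is nearly constant on each triangle, and the angles between rungs and boundary edges stay away from $0$ and $\pi$. So the interpolants converge to $F$ in the Lipschitz norm as the spacing tends to zero. Since $F$ is bi-Lipschitz, a fine interpolant is an embedding with the same link type.

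Perturb the vertices to have distinct images, staying in the plane in the folded case. Then dilate by a factor slightly greater than 1. We use the same letters for the images.

Sweep out each triangle by the segments from $V_j$ to the opposite boundary edge. For each band this gives a continuous periodic family $I(t)=[A(t),B(t)]$, $t\in\mathbb R$. On a Möbius band, $A$ and $B$ are exchanged after one period. Choose the parameter so that $|A'|+|B'|=2$. If the modifications above are small enough, then:

- every $I(t)$ has length at least 1;
- the periods add up to at most $\lambda$;
- the areas of the triangles add up to at most $\lambda$.

**Step 2: taut core curves.** Call a unit vector $e$ *generic* if the heights $e\cdot V_j$ are distinct. For generic $e$, choose a point on each rung so that the heights $h_j$ of these points minimize $\sum(h_{j+1}-h_j)^2$ on each band. Join consecutive points by segments.

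Each vertex lies on only two rungs, so after repeated points are deleted this is a simple closed curve in the band. It goes around once and is therefore isotopic to the centerline. These curves represent $L$. In the folded case, too, their height is a linear function on the embedded link, given by the component of $e$ in the plane of the ribbon.

Consider a maximal run of equal heights $h_j$. If it is higher than both neighbors, call its first rung a *peak*. If it is lower than both, call its first rung a *valley*. Peaks and valleys alternate. We call both *turns*, and write $T(e)$ for their total number.

A core curve without turns lies in a level plane and is unknotted. After a small perturbation, the link has one maximum for each peak and one for each such component. Therefore
$$2\bigl(b(L)-u(L)\bigr)\le T(e).\tag{5}$$

By minimality, the chosen point on a peak is the lower endpoint of the rung, and on a valley it is the upper endpoint. Call this endpoint the *vertex of the turn*. Different turns have different vertices, since otherwise they would be adjacent rungs in the same run.

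**Step 3: each turn has two level arms.** Let a peak occur at time $t_1$, between valleys at times $t^-<t_1<t^+$. Say its vertex is $V=A(t_1)$, at height $c$.

For $t\in[t^-,t^+]$, the lowest point of $I(t)$ has height at most $c$. Indeed, this holds at the rungs, and the lowest height is monotone between consecutive rungs. The highest point of $I(t)$ is above $c$ at $t_1$ and below $c$ at $t^\pm$.

Let $(t_0,t_2)\subset(t^-,t^+)$ be the maximal interval around $t_1$ on which the highest point is above $c$. On this interval the highest point is always $B(t)$. So the points $P=B(t_0)$ and $P'=B(t_2)$ have height $c$, and $I(t)$ meets height $c$ for all $t\in[t_0,t_2]$.

We have
$$|P-V|\ge1-|A(t_0)-A(t_1)|,\qquad |P'-V|\ge1-|A(t_2)-A(t_1)|,$$
and $|P-P'|$ is at most the length of $B$ on $[t_0,t_2]$. Hence
$$\tfrac12\bigl(|P-V|+|P'-V|-|P-P'|\bigr)\ge1-(t^+-t^-).\tag{6}$$
The same construction applies to valleys, with heights reversed.

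For a unit vector $f\perp e$, define the *reach* of the turn by
$$R=\tfrac12\bigl(|f\cdot(P-V)|+|f\cdot(P'-V)|-|f\cdot(P-P')|\bigr).$$
This is the length of the overlap of the projections of $[V,P]$ and $[V,P']$ to the $f$-axis.

For $a\perp e$, the mean of $|f\cdot a|$ over $f$ is $\frac2\pi|a|$. The numbers $t^+-t^-$, summed over all turns, add up to at most $2\lambda$. So (6) gives $\mathbb E_f\sum R\ge\frac2\pi(T-2\lambda)$, where $T=T(e)$. If $T\ge5\lambda$, the Cauchy–Schwarz inequality yields
$$\mathbb E_f\sum R^2\ \ge\ \frac4{\pi^2}\,\frac{(T-2\lambda)^2}{T}\ \ge\ \frac{36}{5\pi^2}\,\lambda.\tag{7}$$

**Step 4: reach costs area.** Let $\Pi$ be the orthogonal projection to a plane in which the vertices have distinct images. For a vertex $V$, let $S_V$ be the set of points $x$ of this plane for which there are times $t'<t_1<t''$, on the band of $V$, such that:

1. $V$ is an endpoint of $I(t_1)$;
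2. $x$ lies in $\Pi I(t')$ and in $\Pi I(t'')$;
3. for $t'<t<t''$, the segment $\Pi I(t)$ misses $x$ but meets the ray from $x$ through $\Pi V$.

These sets are semialgebraic, hence measurable. Let $\mathcal A_\Pi$ be the sum of the areas of the projected triangles. We claim that
$$\sum_V\operatorname{area}(S_V)\le2\mathcal A_\Pi.\tag{8}$$

Take a point $x$ that lies on no line through two projected vertices, and suppose it is covered by $k$ projected triangles. Then $x\in\Pi I(t)$ at exactly $k$ times on the parameter circles. So there are $k$ possibilities for the interval $(t',t'')$.

Fix one such interval. For each $t$ in it, the rays from $x$ that meet $\Pi I(t)$ form a convex cone of angle less than $\pi$. The ray through $\Pi V$ lies in all these cones and is a boundary ray of the one at $t_1$. It is therefore one of the at most two boundary rays of their intersection. The ray determines $V$, so $x$ lies in at most $2k$ of the sets $S_V$. Integrating over $x$ proves (8).

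Now let $(e,f)$ be an orthonormal basis of the plane, with $e$ generic. Consider a turn with vertex $V$ and reach $R$, and the line $\ell=\Pi V+\mathbb Rf$. Let $x\in\ell$ lie strictly between $\Pi V$ and $\Pi P$, and also strictly between $\Pi V$ and $\Pi P'$. These points form an interval of length $R$ with one end at $\Pi V$. We claim that $x\in S_V$.

For $t\in[t_0,t_2]$, the sets $\ell\cap\Pi I(t)$ are nonempty intervals and have compact graph. Their union over any interval of times is therefore connected. At $t_1$ the set is $\{\Pi V\}$, at $t_0$ it contains $\Pi P$, and at $t_2$ it contains $\Pi P'$. So there are a last time $t'<t_1$ and a first time $t''>t_1$ at which it contains $x$. Between these times, connectedness keeps it on the ray from $x$ through $\Pi V$. This proves the claim.

It follows that
$$\int_{\mathbb R}\mathbf 1_{S_V}(\Pi V+\rho f)\,|\rho|\,d\rho\ge\frac{R^2}2 .$$
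Sum over the turns and rotate $(e,f)$ in the plane. Polar coordinates about each $\Pi V$, together with (8), show that the mean of $\sum R^2$ over these rotations is at most $\frac4\pi\mathcal A_\Pi$.

**Step 5: conclusion.** Projection to a uniformly random plane halves the area of a triangle on average. So $\mathbb E\,\mathcal A_\Pi\le\lambda/2$. Averaging over all orthonormal pairs $(e,f)$ gives
$$\mathbb E\sum R^2\le\frac2\pi\,\lambda .$$
Since $36/(5\pi^2)>2/\pi$, inequality (7) cannot hold for every generic $e$. Hence $T(e)<5\lambda$ for some generic $e$, and (5) gives $b(L)-u(L)<\frac52\lambda$. This proves Theorem 2. ∎

## 6. What remains open

We have not tried to optimize the constant $2/5$. Theorem 3 shows that $2\sqrt3$ is optimal for links, but we do not know whether it is optimal for knots. Theorem 1 does not determine individual values $\lambda_n$ for $n\ge3$. In particular, it does not settle the conjecture $\lambda_3=3$ of [BS].

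## References

[BS] B. E. Brown and R. E. Schwartz, *The crisscross and the cup: two short 3-twist paper Moebius bands*, arXiv:2310.10000.

[CDPP] Z. Chen, E. Denne, K. Patterson and T. Patterson, *Ribbonlength upper bounds for small crossing knots and links*, arXiv:2510.16190.

[D] E. Denne, *Ribbonlength bounds for pretzel links and knots with ≤ 9 crossings*, arXiv:2512.12830.

[DP] E. Denne and T. Patterson, *Bounded ribbonlength for knot families and multi-twist Möbius bands*, arXiv:2509.18370.

[H] A. Hennessey, *Constructing many-twist Möbius bands with small aspect ratios*, arXiv:2401.14639.

[HW] B. Halpern and C. Weaver, *Inverting a cylinder through isometric immersions and isometric embeddings*, Trans. Amer. Math. Soc. 230 (1977), 41–70.

[K] L. H. Kauffman, *Minimal flat knotted ribbons*, arXiv:math/0403028.

[M] J. Milnor, *On the total curvature of knots*, Ann. of Math. 52 (1950), 248–257.

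[MS] N. Montgomery and R. E. Schwartz, *The optimal twisted paper cylinder*, arXiv:2309.14033.

[S] R. E. Schwartz, *The optimal paper Moebius band*, Ann. of Math. 201 (2025), 291–305.

[Y] H. Yoo, *Four-page index and linear upper bounds for ribbonlength*, arXiv:2602.13973.
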